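\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}^2}
\newcommand{\CPb}{\overline{\mathbb{CP}}{}^2}
\newcommand{\pd}{\partial}

\begin{document}

\title{Genus two trisections with boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Meier--Zupan classification of 4--manifolds with genus two trisections to manifolds with boundary. The classification is up to diffeomorphism and covers every type of relative trisection except the planar types $(2,b-1;0,b)$ with $b\geq2$. In particular, we determine all 4--manifolds of relative trisection genus at most one, and all those that have a genus two trisection with connected binding. For the remaining types we give a partial classification up to homeomorphism when $H_1=0$.
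\end{abstract}
\maketitle

\section{Introduction}

Gay and Kirby showed that every smooth, compact, oriented 4--manifold can be cut into three 1--handlebodies that meet along a central surface \cite{GK}. The genus of this surface organizes 4--manifolds much as Heegaard genus organizes 3--manifolds. Meier and Zupan proved that a closed 4--manifold with a balanced genus two trisection is $S^2\times S^2$ or a sum of two manifolds chosen from $S^1\times S^3$, $\CP$, and $\CPb$, and that the trisection is unique up to diffeomorphism \cite{MZ}. With Schirmer, they classified the closed genus $g$ trisections in which some sector has genus at least $g-1$ \cite{MSZ}. In genus three there is a conjectural list due to Meier \cite{Meier}, which Aranda and Zupan confirmed for weakly reducible trisections \cite{AZ}.

Much less is known when $X$ has boundary. In this paper $\pd X$ is always connected. A \emph{$(g;k_1,k_2,k_3;p,b)$--trisection} of $X$ has a central surface of genus $g$ with $b$ boundary circles, and sectors $\natural^{k_i}(S^1\times B^3)$. It induces an open book on $\pd X$ whose page $P$ has genus $p$ and $b$ boundary circles.

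\begin{question}\label{q:main}
Which 4--manifolds with boundary have trisections of genus at most two?
\end{question}

Takahashi answered this for knot traces \cite{Tak}. The ones that occur are the disk bundles $D_n$ over $S^2$, where $n\in\Z$ is the Euler number, and $\pm T$, where $T$ is the $5$--trace of the right-handed trefoil. Asano and Takahashi treated Stein fillings of planar open books, in genus one and in genus two with $b\leq4$. They note that the general problem is open even in genus one \cite{AT}.

Our answer uses one construction. Let $K\subset P\times I\subset\pd(P\times D^2)$ be a knot given by a diagram on $P$ with exactly one crossing. Let $X(P,K)$ be the result of attaching a 2--handle to $P\times D^2$ along $K$ with the blackboard framing. For a fixed $P$ there are finitely many such manifolds, and we list them for the smallest pages in Section \ref{sec:one}. For a closed manifold $Z$, let $Z^\circ$ be the complement of an open ball.

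Call a trisection \emph{residual} if $g=2$, $p=0$, $b\geq2$, and $k_1=k_2=k_3=b-1$.

\begin{theorem}\label{thm:main}
A 4--manifold $X$ with boundary has a non-residual trisection of genus at most two if and only if it is diffeomorphic to one of the following, where $P$ is a surface of genus $p$ with nonempty boundary:
\begin{enumerate}
\item $(S^2\times S^2)^\circ$ or $(\pm\CP\,\#\pm\CP)^\circ$, with independent signs;
\item $(P\times D^2)\,\#^j(S^1\times S^3)$, with $p+j\leq2$;
\item $X(P,K)\,\#^j(S^1\times S^3)$, with $p+j\leq1$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $k_i\geq g+p+b-2$ for some $i$, then Theorem \ref{thm:large} gives (2) or (3). Otherwise the inequalities $k_i\geq2p+b-1$ force $g=2$, $p=0$, and $k_i=b-1$ for all $i$. As the trisection is not residual, $b=1$. It is then a closed $(2,0)$--trisection with a ball removed, and \cite{MZ} gives (1). The converse follows from Theorem \ref{thm:large} and the standard closed trisections.
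\end{proof}

When $P$ is a disk, this is the list of closed manifolds from \cite{MZ,MSZ}; we use \cite{MZ} and do not reprove it. When $P$ has positive genus, we determine the trisection diagrams as well (Proposition \ref{prop:one}). Theorem \ref{thm:large} holds in every genus, and it extends the classification of manifolds in \cite{MSZ} to arbitrary pages.

Two cases of Question \ref{q:main} are now settled completely. Let $Q=X(A,K)$, where $A$ is an annulus and $K$ is a closed 2--braid with one crossing. This is a disk bundle over $\mathbb{RP}^2$.

\begin{corollary}\label{cor:one}
The 4--manifolds with boundary of trisection genus at most one are exactly the manifolds $Y\,\natural^m(S^1\times B^3)$, where $m\geq0$ and $Y$ is $B^4$, $(S^1\times S^3)^\circ$, $(\pm\CP)^\circ$, or $\pm Q$.
\end{corollary}

\begin{corollary}\label{cor:binding}
Up to orientation, the 4--manifolds that have a genus two trisection with connected binding are:
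\begin{enumerate}
\item $Z^\circ$, where $Z$ is closed and has a genus two trisection;
\item $\natural^4(S^1\times B^3)$, $\natural^2(S^1\times B^3)$, and $\natural^2(S^1\times B^3)\,\#\,(S^1\times S^3)$;
\item the seven manifolds of Lemma \ref{lem:torus}.
\end{enumerate}
\end{corollary}

The residual trisections form a large family. For instance, every planar Lefschetz fibration over $D^2$ with two critical points and $b\geq2$ has one \cite{CGP}. We do not classify them, so our answer to Question \ref{q:main} is incomplete. When $H_1(X)=0$ we can say the following.

\begin{theorem}\label{thm:acyclic}
Suppose that $H_1(X)=0$ and that $X$ has a trisection of genus at most two. Then one of the following holds.
\begin{enumerate}
\item $X$ is homeomorphic to a manifold $X_0$ on the list
\[B^4,\quad D_n,\quad \pm T,\quad (S^2\times S^2)^\circ,\quad(\pm\CP\,\#\pm\CP)^\circ.\]
Moreover, $X\#Z$ is diffeomorphic to $X_0\#Z$ for some $Z$ among $S^2\times S^2$ and $\pm\CP\,\#\pm\CP$. If the trisection is not residual, then $X$ is diffeomorphic to $X_0$.
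\item The trisection is residual, and capping off its diagram gives $\pm(\CP\#\CP)$. The boundary $\pm\pd X$ is $L(n,1)$ with $n\geq13$ odd, or the Brieskorn sphere $\Sigma\big(a,a+2,\tfrac12(a+1)^2\big)$ with $a\geq3$ odd. In addition, $\CP\#\CP$ contains a smooth sphere in a primitive class of square at least $13$.
\end{enumerate}
\end{theorem}

Every manifold listed in (1) has trisection genus at most two \cite{GK,CGP,Tak}. We know of no example of (2), but our methods do not exclude it.

\subsection{Organization}\

Section \ref{sec:prelims} describes the handle decomposition given by a relative trisection. Section \ref{sec:one} treats diagrams with one curve in each system. In Section \ref{sec:large} we prove Theorem \ref{thm:large}, and in Section \ref{sec:residual} we prove Theorem \ref{thm:acyclic}. Section \ref{sec:end} contains the proofs of the corollaries and a question.

\section{Diagrams and handles}\label{sec:prelims}

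Manifolds are smooth, compact, connected, and oriented, and $\cong$ denotes diffeomorphism. We follow \cite{CGP,CGP2}, and we allow the $k_i$ to be distinct.

A trisection is determined by a diagram $(\Sigma,\alpha,\beta,\gamma)$. Each system consists of $g-p$ curves and defines a compression body $H_\alpha$, $H_\beta$, or $H_\gamma$ from $\Sigma$ to $P$. Number the pairs $(\alpha,\beta)$, $(\beta,\gamma)$, $(\gamma,\alpha)$ by $i=1,2,3$. After handle slides, the $i$th pair consists of $d_i$ pairs of curves meeting once and $e_i$ pairs of parallel curves, with no other intersections. Here
\[d_i+e_i=g-p,\qquad k_i=2p+b-1+e_i.\]
Thus $k_i\geq g+p+b-2$ exactly when $d_i\leq1$. A residual trisection has $d_1=d_2=d_3=2$.

Put $M_e=(P\times I)\,\#^e(S^1\times S^2)$. The union of the $i$th pair of compression bodies is $M_{e_i}$, with vertical boundary $\pd P\times I$. A \emph{complete system} in $M_e$ is a set of $e$ disjoint spheres with connected complement. The next lemma is the relative form of \cite[Lemma 13]{GK}; see \cite{CGP} and \cite[Section 2.2]{KM}.

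\begin{lemma}\label{lem:handles}
Put $(\beta,\gamma)$ in the position above. Let $L\subset H_\alpha\cup H_\beta=M_{e_1}$ consist of the $d_2$ curves of $\gamma$ that meet $\beta$, framed by $\Sigma$. Surgery on $L$ gives $H_\alpha\cup H_\gamma=M_{e_3}$. The manifold $X$ is obtained from the trace of this surgery by attaching 3--handles along a complete system at each of its two ends.
\end{lemma}

We will want to choose the two complete systems freely. This is permitted by the following standard relative of the Laudenbach--Po\'enaru theorem.

\begin{lemma}\label{lem:spheres}
Let $V$ be a 4--manifold with $M_e\subset\pd V$, and let $V(\mathcal S)$ be the result of attaching 3--handles along a complete system $\mathcal S$. Then $V(\mathcal S)$ is independent of $\mathcal S$, up to a diffeomorphism that fixes $\pd V\setminus\operatorname{int}M_e$.
\end{lemma}

\begin{proof}
By uniqueness of prime decompositions, surgery on $\mathcal S$ turns $M_e$ into the irreducible manifold $P\times I$. If a second complete system $\mathcal S'$ misses $\mathcal S$, then its spheres bound balls after this surgery. The 3--handles along $\mathcal S'$ therefore cancel against 4--handles filling the 3--spheres they create. So $V(\mathcal S)$ is the result of attaching 3--handles along $\mathcal S\cup\mathcal S'$ and filling the new 3--spheres. By symmetry, so is $V(\mathcal S')$.

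In general, compress a sphere $S\in\mathcal S$ along an innermost disk of $\mathcal S'$, obtaining spheres $S_1$ and $S_2$. A set of $e$ disjoint spheres is complete exactly when it is independent in $H_2(M_e,\pd M_e;\Z/2)$. Since $[S]=[S_1]+[S_2]$, one of the $S_i$ can replace $S$. The new system can be pushed off $\mathcal S$, and it meets $\mathcal S'$ in fewer circles. Induction finishes the proof.
\end{proof}

In particular, surgery on any complete system turns the pair $(M_e,\pd P\times I)$ into $(P\times I,\pd P\times I)$.

\section{The case in which $g-p=1$}\label{sec:one}

Let $K$ be a one-crossing diagram on $P$. Following \cite{CGP2}, attach a tube to $P$ that carries the overstrand across the understrand, and call the new surface $\Sigma$. Let $\alpha$ be the meridian of the tube, and let $\beta$ be the boundary of the disk beneath the tube. Let $\gamma$ be $K$, with its overstrand running along the top of the tube. Any two of these curves meet once, so they form a trisection diagram $\mathcal D(P,K)$. The surface framing of $\gamma$ is the blackboard framing. By Lemma \ref{lem:handles}, this diagram describes $X(P,K)$.

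\begin{proposition}\label{prop:one}
A trisection diagram with $g-p=1$ is diffeomorphic to some $\mathcal D(P,K)$, or is the connected sum of $P$ with a closed genus one diagram of $S^4$ or $S^1\times S^3$.
\end{proposition}

\begin{proof}
Put the three curves in pairwise minimal position, with no triple point. Any two are parallel or meet once. If two are parallel, then all three lie in a once-punctured torus, and we have the stated connected sum.

Otherwise, a thin neighborhood $U$ of $\alpha\cup\beta$ is a plumbing of two annuli, and $\gamma\cap U$ consists of one spanning arc of each annulus. This is exactly the configuration near the tube in $\mathcal D(P,K)$. Replace $U$ by a disk containing a crossing, with the arc that met $\alpha$ as its overstrand. The result is the required diagram $K$ on $P$.
\end{proof}

Diagrams of type $(1,2;0,3)$ were enumerated in \cite{AT}. If $g=p$, there are no curves and $X\cong P\times D^2$.

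A neighborhood $N$ of the projection of $K$ is a pair of pants. Two of its boundary circles, $u$ and $v$, follow the two lobes, and the third, $c$, follows both. With suitable orientations, $c=uv$ and $K=uv^{-1}$ in $\pi_1(N)$. Let $R_u$, $R_v$, and $R_c$ be the adjacent components of $P\setminus\operatorname{int}N$; they need not be distinct. The projection is determined up to isotopy by $N$ and $c$, and changing the crossing reverses the orientation of $X(P,K)$.

\begin{lemma}\label{lem:planar}
If $P$ is planar with $b$ boundary circles, then $X(P,K)$ is one of
\[\natural^{b-2}(S^1\times B^3),\qquad(\pm\CP)^\circ\,\natural^{b-1}(S^1\times B^3),\qquad\pm Q\,\natural^{b-2}(S^1\times B^3).\]
\end{lemma}

\begin{proof}
The three regions are distinct, and each is a disk or meets $\pd P$. If two are disks, then $K$ is a $(\pm1)$--framed unknot in a ball, and we get the second manifold.

Suppose that $R_c$ and one of the other regions meet $\pd P$. Then an arc $a$ joining distinct circles of $\pd P$ crosses $K$ once. The 2--handle cancels the 1--handle with cocore $a\times D^2$, and we get the first manifold.

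In the remaining case only $R_c$ is a disk. Then $K$ is a closed 2--braid in the annulus $N\cup R_c$, and $P$ is obtained from this annulus by adding $b-2$ one-handles. This gives the third manifold.
\end{proof}

\begin{lemma}\label{lem:torus}
If $P$ is a once-punctured torus, then up to orientation there are exactly seven manifolds $X(P,K)$. Their fundamental groups are $\langle x,y\mid r\rangle$, where $r$ is one of
\[1,\quad x,\quad[x,y],\quad x^2,\quad[x,y]^2,\quad xyxy^{-1},\quad x^2yx^{-1}y^{-1}.\]
\end{lemma}

\begin{proof}
If $R_u$ or $R_v$ is a disk, then $K$ is a $(\pm1)$--framed simple curve in $P$. This curve is trivial, nonseparating, or boundary-parallel, which gives the first three relators.

If $R_c$ is the only disk, then $K$ is a closed 2--braid about a nonseparating or boundary-parallel curve. This gives the next two.

If no region is a disk, then one circle of $\pd N$ is boundary-parallel and the other two cobound an annulus. When these two are $u$ and $v$, we may write $u=x$ and $v=yx^{-1}y^{-1}$. Otherwise we may assume that they are $u$ and $c$, and write $u=x$ and $c=yxy^{-1}$. This gives the last two.

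In each case the framed knot is determined up to a diffeomorphism of $P$ and reflection in $I$. The seven groups are distinguished by their abelianizations, together with whether they are abelian and whether they have torsion.
\end{proof}

\section{The case in which some $d_i\leq1$}\label{sec:large}

As in \cite{MSZ}, we reduce to a question about surgery on a single knot. The new feature is that the knot can be essential in the page. We control it with theorems of Scharlemann and Ni.

\begin{theorem}[{\cite[Theorem 6.1]{Sch}}]\label{thm:sch}
Let $K$ be a knot in a 3--manifold $M$ whose exterior is irreducible and has incompressible boundary. Suppose that $\pd M$ is compressible in $M$, or that $M$ contains a nonseparating sphere. Then every nontrivial surgery on $K$ is irreducible or has a lens space summand with nontrivial finite fundamental group.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.1]{Ni}}]\label{thm:ni}
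Suppose that a nontrivial surgery on $K\subset P\times I$ yields a manifold $M'$ with $(M',\pd P\times I)\cong(P\times I,\pd P\times I)$. Then, after an isotopy, either the projection of $K$ to $P$ is embedded and the slope is $1/n$ relative to the blackboard framing, or the projection has one crossing and the slope is the blackboard framing.
\end{theorem}

For an integral surgery the first alternative has $n=\pm1$, and adding a kink converts it to the second. We also use the fact that a nontrivial surgery on a nontrivial knot in $S^3$ is not $S^3$ \cite{GL} and contains no nonseparating sphere \cite{Gabai}.

\begin{lemma}\label{lem:knot}
Suppose that an integral surgery on $K\subset M_e$ gives $M_{e'}$, respecting $\pd P\times I$, and that $e\leq e'$. Then $K$ misses a complete system $\mathcal S$, and one of the following holds.
\begin{enumerate}
\item $e'=e+1$, and $K$ is a $0$--framed unknot in a ball.
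\item $e'=e$, and after surgery on $\mathcal S$ the knot $K$ has a one-crossing diagram on $P$ with the blackboard framing.
\end{enumerate}
\end{lemma}

\begin{proof}
Write the exterior of $K$ as $E\#F$, where $E$ is the irreducible summand that contains the torus $\pd\nu(K)$. Let $\mu$ be the meridian and $\lambda$ the surgery slope, so that
\[M_e=E(\mu)\#F,\qquad M_{e'}=E(\lambda)\#F.\]
Both fillings of $E$ have free fundamental group. If they are closed, they are sums of zero or more copies of $S^1\times S^2$. Note that $\pd\nu(K)$ is incompressible in $E$ unless $E$ is a solid torus.

\medskip
\textbf{Case 1:} $E$ is a solid torus. Each filling is $S^3$ or $S^1\times S^2$, and at most one is $S^1\times S^2$. Since $e\leq e'$, we have $E(\mu)=S^3$. Thus $K$ is an unknot in a ball, with framing $0$ or $\pm1$. These framings give (1) and (2), respectively.

\medskip
\textbf{Case 2:} $\pd E=\pd\nu(K)$, and $E$ is not a solid torus. If one filling contains a nonseparating sphere, then the other is irreducible by Theorem \ref{thm:sch}. So at least one filling is $S^3$, and $E$ is the exterior of a nontrivial knot in $S^3$. The other filling is $S^3$ or contains a nonseparating sphere, contradicting \cite{GL} or \cite{Gabai}.

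\medskip
\textbf{Case 3:} $E$ contains $\pd M_e$. Cut $E$ along compressing disks until its boundary is incompressible, and let $E_1$ be the piece containing $\pd\nu(K)$. All of the pieces are irreducible. The piece $E_1$ has a boundary component other than $\pd\nu(K)$, and by irreducibility this component is not a sphere.

For $\rho\in\{\mu,\lambda\}$, the group $\pi_1(E_1(\rho))$ is a free factor of $\pi_1(E(\rho))$, so it is free. Hence $E_1(\rho)$ has compressible boundary and no lens space summand. Apply Theorem \ref{thm:sch} to the core of each filling in turn. It shows that both fillings of $E_1$ are irreducible. Regluing the disks, we see that $E(\mu)$ and $E(\lambda)$ are irreducible.

It follows that $F=\#^e(S^1\times S^2)$ and $e'=e$. A complete system $\mathcal S$ chosen in $F$ is complete for both $M_e$ and $M_{e'}$. By Lemma \ref{lem:spheres}, both $(E(\mu),\pd P\times I)$ and $(E(\lambda),\pd P\times I)$ are diffeomorphic to $(P\times I,\pd P\times I)$. Theorem \ref{thm:ni} now gives (2).
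\end{proof}

\begin{theorem}\label{thm:large}
Suppose that $X$ has a $(g;k_1,k_2,k_3;p,b)$--trisection with page $P$, and that $k_i\geq g+p+b-2$ for some $i$. Then $X$ is diffeomorphic to one of
\begin{align*}
&(P\times D^2)\,\#^j(S^1\times S^3),&&p+j\leq g,\\
&X(P,K)\,\#^j(S^1\times S^3),&&p+j+1\leq g.
\end{align*}
Conversely, these manifolds have trisections satisfying the hypothesis, of genus $p+j$ and $p+j+1$, respectively.
\end{theorem}

\begin{proof}
The list is closed under reversal of orientation, so we may permute the sectors and assume that $d_2\leq1$ and $e_1\leq e_3$. Put $j=e_1\leq g-p$. We build $X$ by Lemma \ref{lem:handles}, choosing the complete systems by Lemma \ref{lem:spheres}.

Suppose that a sphere misses $L$ and is used at both ends of the trace. It contributes a 1--handle, together with a 3--handle attached along the belt sphere of that 1--handle. Such a pair forms an interior summand $S^1\times S^3$. If $d_2=0$, then $L$ is empty, and using the same system at both ends gives the first manifold.

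If $d_2=1$, apply Lemma \ref{lem:knot} to $L=K$. In case (1), use $\mathcal S$ at the lower end. At the upper end, use $\mathcal S$ together with the sphere obtained by capping a spanning disk of $K$. The extra 3--handle cancels the 2--handle, and again we get the first manifold.

In case (2), use $\mathcal S$ at both ends. This gives $X(P,K)\,\#^j(S^1\times S^3)$. Here $j<g-p$, for otherwise $d_1=d_3=0$, so that $H_\beta=H_\alpha=H_\gamma$ and $d_2=0$.

For the converse, start with the empty diagram on $P$ or with $\mathcal D(P,K)$, and add $j$ copies of the genus one diagram of $S^1\times S^3$. The resulting diagrams have all $d_i\leq1$.
\end{proof}

\section{The case in which $d_1=d_2=d_3=2$}\label{sec:residual}

Suppose that $X$ has a residual trisection. Capping off $\pd\Sigma$ with disks gives a $(2,0)$--trisection diagram of a closed manifold $Z$. This operation is used by Gay and Meier when $b=2$ \cite{GM}, and by Takahashi in general; see \cite{AT}. By \cite{MZ}, the manifold $Z$ is $S^2\times S^2$ or $\pm\CP\,\#\pm\CP$.

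The page $P$ is planar. When $b=3$, the monodromy is a product $t_1^{m_1}t_2^{m_2}t_3^{m_3}$ of powers of the three boundary twists.

\begin{lemma}\label{lem:cap}
If $H_1(X)=0$, then one of the following holds.
\begin{enumerate}
\item $b=2$, and $X$ is the simply connected exterior of a smooth sphere in $Z$ whose class is primitive.
\item $b=3$, and $Z=X\cup W$, where $W$ is the trace of a framed $(2,\pm2m_3)$--torus link and $H_2(W)\to H_2(Z)$ is an isomorphism. There are classes $y_1,y_2,y_3$ that generate $H_2(Z)$, sum to zero, and are represented by smooth spheres. Up to order and a common sign, the products $y_i\cdot y_j$ with $i<j$ are $m_1,m_2,m_3$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:handles}, $X$ is $P\times D^2$ with two 2--handles attached. Capping the first $b-1$ circles of $\pd\Sigma$ with disks $\Delta_i$ adds the 2--handles $\Delta_i\times D^2$ to $X$, and the result is $Z^\circ$. In $\pd Z^\circ=S^3$, the belt circles of these handles form the closure of the framed pure braid defined by the monodromy. Turning the handles over, we get $Z=X\cup W$, where $W$ is the trace of a framed closed pure braid on $b-1$ strands.

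Let $x_1,\dots,x_{b-1}\in H_2(Z)$ be the classes of its components, oriented as a braid. Each component is unknotted, so each $x_i$ is represented by a sphere. We have $H_2(Z,X)\cong\operatorname{Hom}(H_2(W),\Z)$, and $H_2(Z)$ maps onto this group because $H_1(X)=0$. Hence the $x_i$ are part of a basis of $H_2(Z)$, and $b\leq3$.

If $b=2$, then $W$ is a disk bundle over a sphere. The group $\pi_1(X)$ is a quotient of $\pi_1(P)=\Z$, so it is trivial.

If $b=3$, then $t_3$ puts a full twist in the pair of framed strands, while $t_1$ and $t_2$ each change one framing. The linking matrix is therefore
\[\pm\begin{pmatrix}m_1+m_3&m_3\\ m_3&m_2+m_3\end{pmatrix}.\]
The two components cobound an annulus. Together with the cores of the handles, this annulus forms a sphere in the class $x_2-x_1$. Take $y_1=x_1$, $y_2=-x_2$, and $y_3=x_2-x_1$.
\end{proof}

Next we collect the known restrictions on spheres in $Z$. If $Z$ is indefinite, then up to sign it has exactly two primitive classes of square zero. Call them $f$ and $f'$.

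\begin{lemma}\label{lem:classes}
Let $x\in H_2(Z)$ be primitive and represented by a smooth sphere.
\begin{enumerate}
\item If $Z$ is indefinite, then $|x\cdot f|\leq1$ or $|x\cdot f'|\leq1$.
\item If $Z=\CP\#\CP$ and $x^2$ is even, then $x^2=2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $x=(r,s)$ in the standard basis. For $S^2\times S^2$, Kuga proved that $|r|\leq1$ or $|s|\leq1$ \cite{Kuga}. For $\CP\#\CPb$, Luo proved that $\big||r|-|s|\big|\leq1$ or $\{|r|,|s|\}=\{0,2\}$ \cite{Luo}. As $x$ is primitive, these statements give (1).

In (2), both $r$ and $s$ are odd, so $x$ is characteristic. Blow up $x^2-1$ points of the sphere, and then blow down the resulting characteristic sphere of square one. This produces a closed, simply connected, spin manifold with $b_2^+=1$ and $b_2^-=x^2-1$. By Donaldson's Theorem B \cite{Don}, such a manifold has $b_2^-=1$.
\end{proof}

We also need three results from the literature.
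\begin{enumerate}
\item[(a)] Homologous spheres with simply connected complements in a closed, simply connected 4--manifold are topologically isotopic \cite[Theorem 6.1]{Sun}.
\item[(b)] Such spheres become smoothly isotopic after one connected sum, taken away from them, with $S^2\times S^2$ if their class is ordinary and with $\CP\#\CPb$ if it is characteristic \cite{AKMRS}.
\item[(c)] If the boundary of a knot trace is $\pm L(n,1)$ with $n\geq1$, then the trace is $D_{\pm n}$ or $\pm T$ \cite{GL,KMOS,Tange}; see also \cite{Tak}.
\end{enumerate}

\begin{proposition}\label{prop:b2}
Theorem \ref{thm:acyclic} holds for residual trisections with $b=2$.
\end{proposition}

\begin{proof}
Let $x$ be the class of the sphere in Lemma \ref{lem:cap}, and put $n=x^2$. By (a) and (b), conclusion (1) holds as soon as $x$ is represented by a sphere whose exterior is a disk bundle over $S^2$ or $\pm T$. Every isometry of $H_2(Z)$ is a signed permutation of the standard basis and is induced by a diffeomorphism. So we only need such a sphere for one class in each isometry orbit.

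Suppose that $Z$ is indefinite. By Lemma \ref{lem:classes}, we may assume that $x\cdot f$ is $0$ or $1$. In the first case $x=\pm f$ is the fiber class of a sphere bundle, and a fiber has exterior $D_0$. In the second case $x$ is the class of a section of square $n$, whose exterior is $D_{-n}$.

If $Z$ is definite, orient $X$ so that $Z=\CP\#\CP$. By Lemma \ref{lem:classes}, either $n\in\{1,2,5\}$, or $n$ is odd and at least $13$. The latter gives conclusion (2).

So let $n=j^2+1$ with $j\in\{0,1,2\}$. The classes of square $n$ form a single orbit. Start with a $(+1)$--framed unknot, and blow up a $(+1)$--framed circle around $j$ coherently oriented strands. When $j=2$, first draw the unknot as a closed 2--braid with one negative crossing, so that it stays unknotted. We obtain a handle diagram of $Z$ with two components, one of which is an $n$--framed unknot. The exterior of the corresponding sphere is a positive definite knot trace with boundary $-\pd D_n$. By (c), it is $D_1$, $D_2$, or $T$. Here $D_5$ is excluded because $L(5,1)$ has no orientation-reversing diffeomorphism.
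\end{proof}

\begin{proposition}\label{prop:b3}
Theorem \ref{thm:acyclic} holds for residual trisections with $b=3$.
\end{proposition}

\begin{proof}
\textbf{Case 1:} Some $|m_i|\leq1$. Number the binding components so that $|m_3|\leq1$. Then $W$ is the trace of an unlink or a Hopf link, with unimodular linking matrix. The framings of an unlink are $\pm1$, and those of a Hopf link have product $0$ or $2$. Hence $W$ is a punctured sphere bundle over $S^2$ or $(\pm\CP\,\#\pm\CP)^\circ$. Comparing intersection forms gives $W\cong Z^\circ$.

Thus $\pd X=S^3$, and $Z\cong\widehat X\#Z$, where $\widehat X=X\cup B^4$. So $\widehat X$ is a homotopy sphere, and $X$ is homeomorphic to $B^4$ by \cite{Freedman}. Removing a ball from $\widehat X\#Z$ shows that $X\#Z\cong B^4\#Z$.

\medskip
\textbf{Case 2:} $Z$ is indefinite. We show that Case 1 applies. By Lemma \ref{lem:classes}, after relabeling we have $|y_1\cdot f|\leq1$ and $|y_2\cdot f|\leq1$. Any two of the $y_i$ form a basis. If some $y_i\cdot f=0$, then $y_i=\pm f$, and $y_i\cdot y_j=\pm1$ for $j\neq i$.

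Otherwise $y_1\cdot f=y_2\cdot f=\pm1$. Then $y_1-y_2=\pm f$, and so
\[y_3^2=(y_1+y_2)^2=4\,y_1\cdot y_2.\]
Also $|y_3\cdot f|=2$, which forces $|y_3\cdot f'|\leq1$. Since
\[y_3^2=\frac{2\,(y_3\cdot f)(y_3\cdot f')}{f\cdot f'},\]
we get $|y_3^2|\leq4$, and hence $|y_1\cdot y_2|\leq1$.

\medskip
\textbf{Case 3:} $Z$ is definite, and all $|m_i|\geq2$. We may take $Z=\CP\#\CP$. The $y_i$ represent the three nonzero classes modulo two, so one of them has even square. By Lemma \ref{lem:classes}, after relabeling and applying an isometry,
\[y_3=(1,1),\qquad y_1=(k-1,k),\qquad y_2=-(k,k+1)\]
for some $k\geq0$. The numbers $|m_i|$ are then $|2k-1|$, $2k+1$, and $2k^2$. It follows that $k\geq2$, and so $y_2^2\geq13$. The open book exhibits the homology sphere $\pd X$ as a Seifert fibered space with multiplicities $|m_i|$. This is conclusion (2), with $a=2k-1$.
\end{proof}

The Brieskorn spheres in Case 3 are the double branched covers of the exceptional pretzel knots found by Lecuona in her work on the slice-ribbon conjecture \cite{Lec}.

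\begin{proof}[Proof of Theorem \ref{thm:acyclic}]
Residual trisections are covered by Lemma \ref{lem:cap} and Propositions \ref{prop:b2} and \ref{prop:b3}. For any other trisection, $X$ appears in Theorem \ref{thm:main}. In cases (2) and (3) of that theorem, $H_1(X)=0$ forces $j=0$ and $b_1(P)\leq1$. Then $P$ is planar, and by Lemma \ref{lem:planar} the manifold $X$ is $B^4$ or $(\pm\CP)^\circ=D_{\pm1}$.
\end{proof}

\section{Genus one, connected bindings, and exotic 4--manifolds}\label{sec:end}

\begin{proof}[Proof of Corollary \ref{cor:one}]
If $g=p$, then $X\cong P\times D^2$ is a 1--handlebody. Otherwise $g=1$ and $p=0$, and Proposition \ref{prop:one} and Lemma \ref{lem:planar} give the list. Conversely, each $Y$ has a diagram of genus at most one. Puncturing that diagram next to its boundary adds a boundary summand $S^1\times B^3$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:binding}]
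If $p=0$, capping off the diagram gives (1). If $p=2$, then $X\cong P\times D^2\cong\natural^4(S^1\times B^3)$. If $p=1$, then Proposition \ref{prop:one} and Lemma \ref{lem:torus} give the remaining manifolds, together with diagrams for all of them.
\end{proof}

One consequence of \cite{MZ} is that no two closed 4--manifolds of trisection genus two form an exotic pair. For residual trisections, Theorem \ref{thm:acyclic} identifies the smooth structure only after a connected sum, and the following remains unanswered here.

\begin{question}
If $H_1(X)=0$ and $X$ has a residual trisection, must $X$ be diffeomorphic to $B^4$, $D_n$, or $\pm T$?
\end{question}

\end{document}
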